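# Identifiability of Latent Lotka–Volterra Dynamics from Absolute and Relative Abundances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic Lotka–Volterra models are routinely fit to microbiome time series that are sparse in time, noisy, and often informative only about proportions. Whether such data determine the model has been an open question even when absolute abundances are measured. We answer it for self-limiting communities of any size. Noisy log-abundances at any two times identify the growth rates, the interaction matrix, the environmental covariance and the covariance of the Gaussian measurement error. We then remove all measurement of total abundance. If the sampling gaps are irregular and the differences between rows of the interaction matrix span at least two dimensions, relative abundances identify the parameters and the law of the absolute abundance process, up to a single unit of measurement. The rank condition holds in every stationary community of three or more taxa. One sequencing read per sample suffices, as do log-ratios with centered errors of unknown law. Both results are global and require no genericity assumption.

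## 1. Introduction

A central aim of longitudinal microbiome studies is to learn how taxa affect one another's growth. The standard model is the Lotka–Volterra system with environmental noise, in which the per capita growth rate of each taxon is an affine function of the absolute abundances. Those abundances are never observed directly. Samples may be days apart, each is distorted by extraction and sequencing, and sequencing alone reports only proportions.

As a concrete case, suppose that one subject is sampled about once a day for a very long time. We ask whether two different sets of growth rates and interactions could produce the same distribution of data. Capitán, Megías and Sardón (2026a) answered this question for the linearized dynamics with noisy log-abundances. They left open whether the nonlinear logistic and Lotka–Volterra models are identifiable from noisy observations, and which sampling designs are needed. They also named relative abundances as the natural next step. The difficulty is that the transition law has no closed form and the moment equations do not close.

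This article makes two contributions. First, we settle the open question: any two sampling times suffice, however far apart (Theorem 2.3). The nonlinear model is thus better identified than its linearization, for which a pair of noisy observations is not enough. Second, we show that under irregular sampling the total abundance need not be measured at all (Theorem 2.4). The total is a hidden process driven by its own noise, yet the proportions determine its law up to one constant. The main step is to prove that the past of the proportions always carries information about the current total.

We use the language of microbiomes throughout. The results apply equally to any community that follows these dynamics and is surveyed by relative frequency.

## 2. A Theory of Identification for Latent Lotka–Volterra Models

This section states the problem and the main results. Proofs are given in the Supplement.

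### 2.1. Notation

Let $N_t\in(0,\infty)^d$ be the abundances of $d$ taxa and let $X_t=\log N_t$. Logarithms and exponentials act coordinatewise. Following Nixon et al. (2022), we separate abundance into a composition and a scale, and we describe what can be learned by an identification region. We write
$$N_t=M_t\,p_t,\qquad M_t=\sum_i N_{t,i}.$$
Let $\mathbf 1$ be a vector of ones and $\Pi=[I_{d-1},-\mathbf 1]$. The log-ratios $Z_t=\Pi X_t$ and the composition $p_t$ are smooth functions of each other. We also regard $M$, $p$ and $z=\Pi x$ as functions of $x\in\mathbb R^d$. A tilde marks quantities belonging to a second model.

### 2.2. Formal Problem Statement

The abundances solve the Itô equation
$$dN_{t,i}=N_{t,i}\{r_i+(AN_t)_i\}\,dt+N_{t,i}\,dB_{t,i},$$
where $B$ is a Brownian motion with positive definite covariance $\Sigma$. Equivalently,
$$dX_t=(b+Ae^{X_t})\,dt+dB_t,\qquad b_i=r_i-\Sigma_{ii}/2.\tag{1}$$
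The initial state $X_0$ is independent of $B$ and has an arbitrary unknown law on $\mathbb R^d$. We assume that the community is *self-limiting*: for some $c\in(0,\infty)^d$ and $\delta>0$,
$$\sum_i c_in_i(An)_i\le-\delta|n|^2\qquad\text{for all }n\in[0,\infty)^d.\tag{2}$$
Conditions of this kind are the usual way to prevent explosion (Hening and Nguyen, 2018). A *model* consists of $(r,A,\Sigma)$ satisfying (2), an initial law, and a measurement mechanism.

**Example (Self-Limiting Communities).** Condition (2) holds if $A_{ii}<0$ and $A_{ij}\le0$ for $i\ne j$. This includes the stochastic logistic model, in which $A$ is diagonal (Grilli, 2020). It also holds if $\operatorname{diag}(c)A+A^\top\operatorname{diag}(c)$ is negative definite, which allows predation and mutualism.

Observations $Y_1,\dots,Y_k$ are taken at times $0<t_1<\dots<t_k$. We consider three types of measurement.

- **(A) Absolute abundances.** $Y_j=X_{t_j}+e_j$. The errors are i.i.d. $N(0,\Omega)$ and independent of $X$, with $\Omega$ unknown and positive semidefinite.
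- **(L) Log-ratios.** $Y_j=Z_{t_j}+e_j$. The errors are i.i.d., independent of $X$, and have mean zero. Their law is otherwise unknown and does not depend on the sampling times.
- **(P) Proportions.** Given the path of $X$, the $Y_j$ are independent points of the closed simplex with means $p_{t_j}$. Their conditional laws are otherwise unknown.

Type (P) includes multinomial and Dirichlet-multinomial counts divided by their depth, even when the depth is one.

**Definition 2.1 (Identification Region).** Fix a measurement type and a collection of sampling schedules $(t_1,\dots,t_k)$. Two models are *equivalent* if they give the same law of $(Y_1,\dots,Y_k)$ for every schedule in the collection. The identification region of a quantity is the set of its values over all models equivalent to the true one.

**Definition 2.2 (Irregular Design).** The design generated by $\mathcal G\subset(0,\infty)$ consists of all finite schedules with $t_j-t_{j-1}\in\mathcal G$, where $t_0=0$. It is *irregular* if $\mathcal G$ has an accumulation point in $(0,\infty)$.

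An irregular design need not contain short gaps. For example, $\mathcal G$ may be the interval from 23 to 25 hours.

### 2.3. Comparison with Earlier Identifiability Results

The closest work on the stochastic model is Capitán, Megías and Sardón (2026a). They identify a single logistic taxon from an exactly observed stationary pair. With measurement error, they show for the linearized dynamics that consecutive pairs are insufficient and that a second lag restores identification. For a structured subclass, Capitán, Megías and Sardón (2026b) show that interactions can be invisible in the stationary law and visible in the dynamics. Xu et al. (2020) prove consistency of an estimator when absolute abundances are observed and the gaps shrink to zero.

The closest work on relative abundances is Remien, Eckwright and Ridenhour (2021). They study the deterministic equation and find that proportions carry information about relative interaction strengths. Fisher and Mehta (2014) had noted the ambiguity of one multiplicative constant in a discrete-time model. In the deterministic equation, the total can be eliminated using derivatives of the observed trajectory. That elimination is unavailable in (1), where paths are not differentiable and the total has its own Brownian forcing. Browning et al. (2025) develop a moment method for partially observed diffusions. They report that it does not extend to a Lotka–Volterra system with interaction terms in both the observed and the hidden equation.

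Discrete sampling raises a further issue, since different drifts can give the same transition law at a fixed lag (Phillips, 1973). Reversibility and random sampling are classical remedies for this aliasing (Hansen and Scheinkman, 1995; Shapiro and Silverman, 1960). Our first theorem needs neither.

### 2.4. Identification from Absolute Abundances

**Theorem 2.3 (Two Samples).** *Let $d\ge1$ and fix any $0<t_1<t_2$. Under measurement type (A), the law of $(Y_1,Y_2)$ determines $(r,A,\Sigma,\Omega)$.*

In particular, a stationary model is identified from the joint law at any one positive lag. Two times are also necessary, because multiplying $(r,A,\Sigma)$ by a positive constant preserves a stationary marginal.

The proof uses the two tails of the abundance distribution. Self-limitation makes the upper tail of $X$ lighter than any Gaussian tail, which reveals $\Omega$. At low abundance the process is nearly Brownian, and the first correction to Brownian motion reveals $A$.

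### 2.5. Identification from Relative Abundances

Replacing $N$ by $N/\lambda$ replaces $A$ by $\lambda A$ and leaves the proportions unchanged. The next theorem shows that this change of unit is the only ambiguity.

**Theorem 2.4 (Relative Abundances).** *Suppose the design is irregular, the measurement type is (L) or (P), and the true model has $\operatorname{rank}(\Pi A)\ge2$. Then the identification region of $(r,A,\Sigma)$ is*
$$\{(r,\lambda A,\Sigma):\lambda>0\}.$$
*In an equivalent model with interaction matrix $\lambda A$, the process $(\tilde N_t)_{t\ge0}$ has the law of $(N_t/\lambda)_{t\ge0}$.*

No rank condition is placed on competing models. Some condition on the true model is needed, as the following example shows.

**Example (Neutral Competition).** If $A=-\mathbf 1\mathbf 1^\top$, then $\Pi A=0$ and $Z$ is a Brownian motion with drift. Adding a constant to every $r_i$ then has no effect on the proportions.

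## 3. Applications

### 3.1. Stationary Communities Satisfy the Rank Condition

**Corollary 3.1 (Stationarity).** *The rank condition of Theorem 2.4 holds for every stationary model with $d\ge3$.*

*Proof.* Suppose $\theta^\top A=0$ with $\theta\ne0$. Then $\theta^\top X_t=\theta^\top X_0+t\,\theta^\top b+\theta^\top B_t$. At small nonzero arguments, the modulus of its characteristic function strictly decreases in $t$, which contradicts stationarity. Hence $A$ is invertible and $\operatorname{rank}(\Pi A)=d-1$. ∎

### 3.2. Absolute Fold Changes Are Identified

Under Theorem 2.4, any feature of the law of $N$ that does not depend on the unit is point identified. Examples are the law of the log-fold change $X_t-X_u$, the law of $M_t/M_u$, and the covariance matrix of $X_t$ when it exists.

The same is true of comparisons between two groups known to share an interaction matrix, such as groups whose treatment affects only growth rates. An equivalent pair of models has $\tilde A=\lambda_1A=\lambda_2A$. The two units therefore agree and cancel from the comparison.

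### 3.3. Taxon-Specific Bias Preserves the Signs of Interactions

**Corollary 3.2 (Measurement Bias).** *In Theorem 2.4, let the errors of type (L) have an unknown finite mean. Then $r$ and $\Sigma$ are identified, and $A$ is identified up to a positive factor in each column.*

*Proof.* In each model, choose $y$ such that $\Pi y$ is the error mean. The process $X+y$ solves (1) with matrix $A\operatorname{diag}(e^{-y})$. This matrix satisfies (2) with weights $c_ie^{-y_i}$, and the rank condition is unaffected. Apply Theorem 2.4 to the shifted processes. ∎

## 4. Discussion

For noisy absolute abundances, our answer imposes no condition on the design beyond two sampling times. For relative abundances, the dynamical model reduces an unknown total in every sample to one unknown constant for the whole study. This conclusion concerns the law of the totals. Their realized values remain latent, and the conclusion depends on the Lotka–Volterra form being correct.

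We have not settled two cases for relative abundances. One is exactly regular sampling. The other is $\operatorname{rank}(\Pi A)=1$, which includes stationary communities of two taxa.

Our results also give no rates of estimation. The proofs use tail behavior and analytic continuation, so some identified parameters may be hard to estimate. Determining how much an occasional measurement of total abundance improves precision is a natural next problem.

## Supplement: Proofs

Write $L=\frac12\operatorname{tr}(\Sigma\nabla^2)+(b+Ae^x)\cdot\nabla$ for the generator, $P_t$ for the transition semigroup, and $\mathbb B(x,1)$ for the unit ball about $x$. Put $V(x)=c\cdot e^x$, which lies between two positive multiples of $M(x)$. The positive constants $K$ and $\kappa$ may change from line to line.

### A. Moment and Density Bounds

**Lemma A.1 (Moments).** *The process does not explode. For integers $j\ge1$, $t>0$ and $x\in\mathbb R^d$,*
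$$\mathbb E_xM_t^j\le K^je^{Kj^2t}M(x)^j,\qquad \mathbb E_xM_t^j\le\{K(j+1/t)\}^j.\tag{3}$$
*Hence, for every initial law and $\tau>0$, there is $\epsilon>0$ with $\sup_{t\ge\tau}\mathbb Ee^{\epsilon M_t}<\infty$.*

*Proof.* Condition (2) gives $LV^j\le Kj^2V^j-\kappa jV^{j+1}$. Thus $e^{-Kj^2t}V(X_t)^j$ is a nonnegative local supermartingale up to the explosion time. The drift in (1) therefore stays bounded on bounded time intervals, which rules out explosion. Fatou's lemma gives the first bound.

That bound makes the stochastic integral in Itô's formula for $V^j$ a martingale. By Jensen's inequality, $y(t)=\{\mathbb E_xV(X_t)^j\}^{1/j}$ satisfies $y'\le Kjy-\kappa y^2$. The function $(Kj+1/t)/\kappa$ satisfies the reverse inequality and is infinite at zero, so it dominates $y$. This proves the second bound. Summing the exponential series proves the last claim. ∎

**Lemma A.2 (Densities).** *For $t>0$, $X_t$ has a positive density $\pi_t(x)$ that is smooth in $(t,x)$ and solves the forward equation. For each compact $I\subset(0,\infty)$ there is a finite measure $\nu$, with $\int e^{\epsilon M}d\nu<\infty$ for some $\epsilon>0$, such that every derivative in $(t,x)$, including that of order zero, satisfies*
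$$|\partial^\alpha\pi_t(x)|\le K_\alpha\{1+M(x)\}^{K_\alpha}\,\nu(\mathbb B(x,1)),\qquad t\in I,\ x\in\mathbb R^d.\tag{4}$$

*Proof.* The laws of $X_t$ solve the forward equation in distributions. This equation is parabolic with smooth coefficients, so the solution is smooth. It is positive by the strong maximum principle (Friedman, 1964).

Choose $\tau\le1$ and $T$ with $I\subset[2\tau,T]$, and set $\nu(dx)=\int_\tau^{T+1}\pi_t(x)\,dt\,dx$. Lemma A.1 gives the exponential moment. For $t\in I$ and $\varrho=\sqrt\tau/\{1+M(x)\}$, consider
$$(u,y)\mapsto\pi_{t+\varrho^2u}(x+\varrho y),\qquad |u|<1,\ |y|<1.$$
This function solves a parabolic equation with diffusion matrix $\Sigma$. The lower-order coefficients and each of their derivatives are bounded uniformly in $(t,x)$. Its $L^1$ norm is at most $\varrho^{-d-2}\nu(\mathbb B(x,1))$.

The parabolic Harnack inequality (Aronson and Serrin, 1967) bounds its supremum on $(-\frac12,\frac14)\times\{|y|<\frac12\}$ by a constant times its infimum on $(\frac12,\frac34)\times\{|y|<\frac12\}$. That infimum is at most a constant times the $L^1$ norm. Interior derivative estimates (Friedman, 1964) bound each derivative at the origin by a constant times the supremum. Undoing the scaling gives (4). ∎

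### B. Proof of Theorem 2.3

*The measurement error.* Fix $\theta\in[0,\infty)^d$ with $\theta\cdot\mathbf 1=1$. Since $e^{\theta\cdot x}\le M(x)$, Lemma A.1 gives $\log\mathbb Ee^{j\theta\cdot X_{t_1}}\le Kj\log(j+1)$. The same quantity is at least $-Kj$, because $\theta\cdot X_{t_1}$ exceeds some constant with probability at least $1/2$. Therefore
$$\lim_{j\to\infty}\frac{2}{j^2}\log\mathbb Ee^{j\theta\cdot Y_1}=\theta^\top\Omega\theta.$$
These limits determine $\Omega$. Dividing characteristic functions then determines the law of $(X_{t_1},X_{t_2})$. Since $\pi_{t_1}>0$, two equivalent models have the same kernel $P_\Delta(x,\cdot)$ for Lebesgue almost every $x$, where $\Delta=t_2-t_1$.

*The growth rates and environmental covariance.* Start the process at $x$ and put $n=e^x$. Then
$$X_\Delta-x=b\Delta+B_\Delta+A\int_0^\Delta N_t\,dt.\tag{5}$$
By (3), the last term has expected norm $O(|n|)$. So $X_\Delta-x$ converges in law to $N(b\Delta,\Sigma\Delta)$ as $n\to0$. Taking this limit along points where the two kernels agree shows that $b$, $\Sigma$ and $r$ agree.

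*The interactions.* We have $\frac{d}{dt}\mathbb E_xN_{t,i}=r_i\mathbb E_xN_{t,i}+\mathbb E_x\{N_{t,i}(AN_t)_i\}$. By (3), $\mathbb E_xN_{t,i}=e^{r_it}n_i+O(|n|^2)$ uniformly for $t\le\Delta$. Let $\Gamma$ be the diagonal matrix with positive entries $\int_0^\Delta e^{r_it}dt$. Taking expectations in (5) gives
$$\mathbb E_xX_\Delta=x+b\Delta+A\Gamma n+O(|n|^2).$$
Thus $|(A-\tilde A)\Gamma n|\le K|n|^2$ for almost every positive $n$, and by continuity for all of them. Letting $n\to0$ along rays gives $A=\tilde A$. ∎

### C. From Irregular Samples to Continuous Time

**Lemma C.1 (Analyticity).** *Fix $\tau>0$, a bounded function $H$ of $(X_u)_{u\le\tau}$, and a bounded Borel function $f$. Then $g\mapsto\mathbb E\{Hf(X_{\tau+g})\}$ is analytic on $(0,\infty)$.*

*Proof.* We construct a weighted space on which $P_g$ is holomorphic. Take $\nu$ from Lemma A.2 with $I=\{\tau\}$. For small $\epsilon>0$, define
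$$\omega(x)=\int e^{-|x-y|}e^{3\epsilon V(y)}\,\nu(dy),\qquad \rho=e^{-\epsilon V}\omega.$$
Both functions are positive and integrable, and $\log\omega$ is 1-Lipschitz. If $|x-y|\le1$, then $V(x)\le eV(y)$. Since $e<3$, (4) gives $\pi_\tau\le K\rho$. Hence $L^2(\rho)$ contains all bounded functions, and $\varphi\mapsto\mathbb E\{H\varphi(X_\tau)\}$ is a bounded linear functional on it.

For $\varphi,\chi\in C_c^\infty$, integration by parts gives
$$\mathcal E(\varphi,\chi):=-\int(L\varphi)\bar\chi\rho=\int\Big\{\tfrac12\nabla\varphi\cdot\Sigma\nabla\bar\chi-\big((v+v_0)\cdot\nabla\varphi\big)\bar\chi\Big\}\rho.$$
Here $v=Ae^x+\frac\epsilon2\Sigma\nabla V$, and $v_0=b-\frac12\Sigma\nabla\log\omega$ is bounded. A second integration by parts gives
$$-\operatorname{Re}\int(v\cdot\nabla\varphi)\bar\varphi\rho=\frac12\int\{\operatorname{div}v+v\cdot\nabla\log\omega-\epsilon\,v\cdot\nabla V\}|\varphi|^2\rho.$$
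The first two terms in braces are $O(M)$. By (2), $-v\cdot\nabla V\ge\kappa M^2$ when $\epsilon$ is small. With $\|\varphi\|_*^2=\int\{|\nabla\varphi|^2+(1+M)^2|\varphi|^2\}\rho$, it follows that
$$|\mathcal E(\varphi,\chi)|\le K\|\varphi\|_*\|\chi\|_*,\qquad \operatorname{Re}\mathcal E(\varphi,\varphi)+K\|\varphi\|_{L^2(\rho)}^2\ge\kappa\|\varphi\|_*^2.\tag{6}$$
So $\mathcal E$ extends to a densely defined, closed, sectorial form on the $\|\cdot\|_*$-closure of $C_c^\infty$. Every such form defines a semigroup $T_g$ that is holomorphic in a sector about the positive axis (Kato, 1966, Chapters VI and IX).

It remains to show that $T_g=P_g$ on bounded functions. Take $f\in C_c^\infty$ and $\eta>K$. Let $\varphi_R$ be the classical solution of $(\eta-L)\varphi_R=f$ on the ball of radius $R$ with zero boundary values, extended by zero. By Itô's formula, $\varphi_R(x)$ is the expected integral of $e^{-\eta g}f(X_g)$ up to the exit time from the ball. Nonexplosion gives
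$$\varphi_R\to\int_0^\infty e^{-\eta g}P_gf\,dg$$
boundedly and pointwise.

The function $\varphi_R$ is also the Galerkin solution for the coercive form $\mathcal E+\eta$ on $H_0^1$ of the ball. These subspaces increase and have dense union in the form domain. By (6) and Céa's lemma, $\varphi_R\to\int_0^\infty e^{-\eta g}T_gf\,dg$ in $L^2(\rho)$. Uniqueness of Laplace transforms gives $T_gf=P_gf$. Bounded pointwise limits extend this identity to all bounded Borel $f$.

Finally, $\mathbb E\{Hf(X_{\tau+g})\}=\mathbb E\{H\,T_gf(X_\tau)\}$, which is analytic in $g$. ∎

**Proposition C.2 (Reduction).** *Under an irregular design and measurement type (L) or (P), equivalent models give the same law of $(Z_t)_{t>0}$.*

*Proof.* For bounded continuous $f_1,\dots,f_k$, regard $\mathbb E\prod_jf_j(X_{t_j})$ as a function of the gaps. By the Markov property and Lemma C.1, it is analytic in each gap separately. For the first gap, apply the lemma with $H=1$ and arbitrarily small $\tau$.

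A linear identity between two such functions that holds on $\mathcal G^k$ therefore extends, one variable at a time, to all positive gaps. By continuity of paths, it extends to all $0<t_1\le\dots\le t_k$. In particular, times may be repeated.

For type (P), $\mathbb E\prod_jY_{j,i_j}=\mathbb E\prod_jp_{t_j,i_j}$ for any indices $i_j$. Allowing repeated times shows that all mixed moments of the bounded process $p$ agree. Its law therefore agrees.

For type (L), let $\phi$ be the characteristic function of the error. The quantity
$$\mathbb E\exp\Big(\mathrm i\sum_ju_j\cdot Z_{t_j}\Big)\prod_j\phi(u_j)$$
is the same in both models, again with repeated times allowed. Repeat each time $q$ times, using the argument $u_j/q$ for each copy. The first factor is unchanged. The second becomes $\prod_j\phi(u_j/q)^q$, which tends to one because the errors have mean zero. So the joint characteristic functions of $Z$ agree. ∎

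### D. The Composition Always Has Memory

Put $C=\Pi\Sigma\Pi^\top$, $\beta=\Pi b$ and $h(p)=\Pi Ap$, so that
$$dZ_t=\{\beta+M_th(p_t)\}\,dt+\Pi\,dB_t.$$
Define the conditional moments $\mu_j(t)=\mathbb E\{M_t^j\mid Z_u,\ 0<u\le t\}$.

Let $\mathcal P$ be the class of finite sums $F(t,x)=\sum_{j\ge0}f_j(t,z)M^j$ with smooth coefficients. For such $F$, write $\hat F_t=\sum_jf_j(t,Z_t)\mu_j(t)$. The class is preserved by $\mathcal L=\partial_t+L$ and by each coordinate of
$$DF:=\mathcal L(zF)-z\mathcal LF=\Pi\Sigma\nabla_xF+(\beta+Mh)F.$$

Suppose two models give the same law of $Z$. Their conditional moments are then random variables on one path space. Write $F\sim F'$ if, for every $t>0$, $\hat F_t$ computed in the first model almost surely equals $\hat F'_t$ computed in the second. This relation is linear and is preserved under multiplication by smooth functions of $(t,z)$. The next lemma is a weak form of the equations of nonlinear filtering (Kushner, 1964).

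**Lemma D.1 (Propagation).** *If $F\sim F'$, then $\mathcal LF\sim\tilde{\mathcal L}F'$ and $DF\sim\tilde DF'$.*

*Proof.* Multiplying by smooth cutoffs that equal one on larger and larger balls, we may assume compact support in $z$. Let $H$ be a bounded function of $(Z_u)_{0<u\le t}$. Conditioning on the observed path up to time $t+g$ gives
$$\mathbb E\{HF(t+g,X_{t+g})\}=\tilde{\mathbb E}\{HF'(t+g,\tilde X_{t+g})\},\qquad g\ge0.$$
Lemma A.1 justifies Dynkin's formula and differentiation from the right at $g=0$. Since $H$ is arbitrary, $\mathcal LF\sim\tilde{\mathcal L}F'$. Applying this also to $zF\sim zF'$ proves the second claim. ∎

Call $F$ *null* if $\hat F_t=0$ almost surely for every $t>0$. Taking two identical models and $F'=0$ shows that $D$ preserves null functions.

Some diffusions have a hidden coordinate whose conditional law depends only on the current observation (Rogers and Pitman, 1981). The following proposition excludes this behavior here.

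**Proposition D.2 (Memory).** *If $\operatorname{rank}(\Pi A)\ge2$, there is $t>0$ at which $\mu_1(t)$ is not almost surely a function of $Z_t$.*

*Proof.* Suppose that $\mu_1(t)$ is a function of $Z_t$ for every $t$.

*Step 1: coordinates with independent noise.* Put
$$\sigma^2=(\mathbf 1^\top\Sigma^{-1}\mathbf 1)^{-1},\qquad w=\sigma^2\Sigma^{-1}\mathbf 1,\qquad s=w\cdot x,\qquad S=e^s.$$
Then $w\cdot\mathbf 1=1$ and $\Pi\Sigma w=0$. The pair $(z,s)$ is a linear coordinate system. In it, $e^x=S\,n(z)$, where each $n_i(z)$ is the exponential of a linear function of $z$. With $a=\Pi An(z)$ and $a_0=w^\top An(z)$,
$$L=\tfrac12\operatorname{tr}(C\nabla_z^2)+(\beta+Sa)\cdot\nabla_z+\tfrac12\sigma^2\partial_s^2+(w\cdot b+Sa_0)\partial_s,\qquad D=C\nabla_z+\beta+Sa.$$
Since $S/M$ is a smooth positive function of $z$, powers of $S$ belong to $\mathcal P$.

Let $\psi(s\mid t,z)$ be the conditional density of $w\cdot X_t$ given $Z_t=z$, and let $m_j(t,z)=\int S^j\psi\,ds$. Near any fixed $(t_*,z_*)$, (4) bounds each derivative of $\pi$ by $K(1+S)^K$ times the $\nu$-measure of a ball of fixed radius about $(z_*,s)$. By Fubini's theorem, this bound is integrable in $s$ against $e^{\epsilon S}$ for small $\epsilon$. Thus the $m_j$ are smooth and may be differentiated under the integral. Also, $\int e^{\epsilon S}(\psi+|\nabla_z\psi|)\,ds<\infty$ for some $\epsilon=\epsilon(t,z)>0$.

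*Step 2: the form of the density.* By assumption, $S-m_1$ is null. Suppose that $S^j-m_j$ is null. Applying $D$ and discarding null terms shows that
$$(S^{j+1}-m_1m_j)\,a-C\nabla_zm_j$$
is null. Since $a(z)\ne0$ for almost every $z$, the conditional mean of $S^{j+1}$ given the observed past depends only on $Z_t$. It therefore equals $m_{j+1}$. By induction and continuity,
$$C\nabla_zm_j=(m_{j+1}-m_1m_j)\,a\qquad\text{for all }j\ge0,$$
the case $j=0$ being trivial.

Equivalently, every moment in $S$ of the signed measure $\{C\nabla_z\psi-(S-m_1)a\psi\}\,ds$ is zero. This measure has an exponential moment, so it vanishes. Dividing by $\psi$ and differentiating in $s$ gives $C\nabla_z\partial_s\log\pi=Sa$. Consequently there are smooth functions $G$, $\ell$ and $J$ with
$$\log\pi_t=G(t,s)+S\ell(z)+J(t,z),\qquad C\nabla\ell=a.\tag{7}$$
Because $a$ is entire, $\ell$ extends to an entire function on $\mathbb C^{d-1}$.

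*Step 3: the forward equation.* Substitute (7) into the forward equation and divide by $\pi_t$. The result has the form
$$S^2Q(z)+S\,G_s(t,s)\,W(z)+S\,U_1(t,z)+U_0(t,z)+R(t,s)=0,\tag{8}$$
where the expressions for $U_0$ and $U_1$ are not needed, and
$$Q=\tfrac12\sigma^2\ell^2-a_0\ell-\tfrac12a^\top C^{-1}a,\qquad W=\sigma^2\ell-a_0,$$
$$R=\tfrac12\sigma^2(G_{ss}+G_s^2)-(w\cdot b)G_s-G_t.$$
Define the quadratic form
$$\Psi(y)=(w^\top Ay)^2+\sigma^2(\Pi Ay)^\top C^{-1}(\Pi Ay).$$
It is positive semidefinite of rank at least two, and
$$W(z)^2=\Psi(n(z))+2\sigma^2Q(z).\tag{9}$$

*Step 4: $\Psi(e^x)$ is not the square of an entire function.* Choose $y_0\in(0,\infty)^d$ and $y_1\in\mathbb R^d$ spanning a plane on which $\Psi$ is positive definite. The quadratic $\zeta\mapsto\Psi(y_0+\zeta y_1)$ has a simple nonreal root. No coordinate of $y_0+\zeta y_1$ vanishes there, so each has a holomorphic logarithm near that root. If $\Psi(e^x)$ were the square of an entire function, the root would have even multiplicity. This proves the claim.

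*Step 5: the contradiction.* Differentiate (8) twice with respect to $S$ to obtain
$$2Q(z)+\partial_S^2(SG_s)\,W(z)+\partial_S^2R=0.\tag{10}$$
Fixing $(t,s)$ shows that $Q+\alpha W$ is constant for some real $\alpha$. Replacing $(\ell,G)$ by $(\ell+\alpha,G-\alpha S)$ preserves (7) and replaces $Q$ by $Q+\alpha W+\sigma^2\alpha^2/2$. We may therefore assume that $Q$ is constant.

If $W$ were constant, (9) would make $\Psi(e^x)$ a constant multiple of $S^2$, contrary to Step 4. So $W$ is not constant, and (10) forces $\partial_S^2(SG_s)=0$ for all $(t,s)$. Hence
$$G(t,s)=g_0(t)+g_1(t)s+g_2(t)e^{-s}$$
with smooth coefficients. For fixed $t$, it follows that $G_s=O(1)$ and $R=O(s)$ as $s\to\infty$. Dividing (8) by $S^2$ and letting $s\to\infty$ gives $Q=0$. Now (9) yields $\Psi(e^x)=(SW)^2$, again contrary to Step 4. ∎

### E. Proof of Theorem 2.4

A change of unit shows that every $(r,\lambda A,\Sigma)$ lies in the identification region. Conversely, take any equivalent model. By Proposition C.2, it gives the same law of $Z$. Comparing quadratic variations gives $C=\tilde C$.

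We use two consequences of $\operatorname{rank}(\Pi A)\ge2$. First, $h(p)\neq0$ for almost every $p$. Second, a fixed vector that is parallel to $h(p)$ on a set of positive measure must be zero. Indeed, the $2\times2$ minors expressing parallelism are homogeneous polynomials in $p$, so they then vanish identically, whereas $h$ takes two nonparallel values.

*Step 1: the drift of the log-ratios.* Applying Lemma D.1 to $1\sim1$ gives, for every $t>0$,
$$\beta+\mu_1(t)h(p_t)=\tilde\beta+\tilde\mu_1(t)\tilde h(p_t)\quad\text{almost surely}.\tag{11}$$
Take $t$ from Proposition D.2. For $z$ in a set of positive Lebesgue measure, the conditional law of $\mu_1(t)$ given $Z_t=z$ is not a point mass. For almost every such $z$, (11) therefore has two solutions $(\mu_1,\tilde\mu_1)$ with different first coordinates. Subtracting them shows that $\tilde h$ is a multiple of $h$ at that point. Equation (11) then shows that $\beta-\tilde\beta$ is parallel to $h$. Hence $\beta=\tilde\beta$.

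The polynomials $h_i\tilde h_k-h_k\tilde h_i$ vanish on a set of positive measure, so they vanish identically. Choose linearly independent coordinate forms, say $h_1$ and $h_2$. Unique factorization in $h_1\tilde h_2=h_2\tilde h_1$ gives $\tilde h_1=\lambda h_1$ for a constant $\lambda$. The remaining identities give $\tilde h=\lambda h$.

By (11), $\mu_1(t)=\lambda\tilde\mu_1(t)$ for every $t$, so $\lambda>0$. Replace $\tilde N$ by $\lambda\tilde N$, which replaces $\tilde A$ by $\tilde A/\lambda$. We may now assume that
$$\Pi b=\Pi\tilde b,\qquad \Pi A=\Pi\tilde A,\qquad M\sim M.$$
It remains to show that the two latent processes have the same parameters and initial law.

*Step 2: all conditional moments.* Lemma D.1 applied to $M\sim M$ gives
$$\mu_1\,\Pi(\Sigma-\tilde\Sigma)p_t+(\mu_2-\tilde\mu_2)\,h(p_t)=0.$$
Differences of compositions lie in the range of $\Pi^\top$. Since $C=\tilde C$, the vector $\Pi(\Sigma-\tilde\Sigma)p$ is constant on the simplex. It is parallel to $h(p)$ almost everywhere, so it is zero. Thus $\Pi\Sigma=\Pi\tilde\Sigma$ and $D=\tilde D$.

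We have $DM^j=(j\Pi\Sigma p+\beta)M^j+hM^{j+1}$. Induction with Lemma D.1 now gives $\mu_j=\tilde\mu_j$ for every $j$. Hence $F\sim F$ for all $F\in\mathcal P$.

*Step 3: the dynamics of the total.* The kernel of $\Pi$ is spanned by $\mathbf 1$, and $\Sigma-\tilde\Sigma$ is symmetric. So there are scalars $\gamma,\vartheta$ and a vector $u$ with
$$b-\tilde b=\gamma\mathbf 1,\qquad \Sigma-\tilde\Sigma=\vartheta\mathbf 1\mathbf 1^\top,\qquad A-\tilde A=\mathbf 1u^\top.$$
Lemma D.1 gives $LM^j\sim\tilde LM^j$, and Step 2 gives $\tilde LM^j\sim\tilde LM^j$. Therefore $(L-\tilde L)M^j$ is null. Since $\mathbf 1\cdot\nabla M^j=jM^j$, this says that
$$(\gamma+j\vartheta/2)\,\mu_j(t)+(u\cdot p_t)\,\mu_{j+1}(t)=0,\qquad j\ge1,\ t>0.\tag{12}$$

Suppose $u\ne0$. Then $u\cdot p_t\ne0$ almost surely, and (12) makes every ratio $\mu_{j+1}(t)/\mu_1(t)$ a function of $Z_t$. These ratios are the moments of the size-biased conditional law of $M_t$, obtained by weighting the conditional law by $M/\mu_1(t)$. By Lemma A.1, this law almost surely has an exponential moment, so its moments determine it. The integral of $1/M$ against it is $1/\mu_1(t)$. Thus $\mu_1(t)$ is a function of $Z_t$ for every $t$, contradicting Proposition D.2.

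Hence $u=0$. Taking $j=1,2$ in (12) gives $\gamma=\vartheta=0$. So $(r,A,\Sigma)=(\tilde r,\tilde A,\tilde\Sigma)$.

*Step 4: the law of the abundances.* The conditional moments of $M_t$ agree and determine its conditional law. Therefore $X_t$ and $\tilde X_t$ have the same law for every $t>0$. Letting $t\downarrow0$ shows that the initial laws agree. The two processes solve the same equation, so they have the same law. Undoing the change of unit in Step 1 completes the proof. ∎
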